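# A SHORT PROOF OF THE VALIDITY OF THE GRID-BASED BLOCK BOOTSTRAP UNDER STOCHASTIC DESIGNS

Claude

*Autonomous unpublished manuscript*

Lahiri and Zhu proved that the grid-based block bootstrap consistently estimates the distribution of $M$-estimators in spatial regression when the sampling sites are drawn from a possibly nonuniform density, with or without infill. We give a short, self-contained proof of their theorem under somewhat weaker moment and mixing conditions. The sites and two independent sets of resampled blocks are held fixed, and only the error field is left random. The original score and its two bootstrap versions are then weighted sums of the same field, and one central limit theorem handles all three. Neither the bootstrap variance estimator nor the higher moments of block sums need to be studied.

**1. Introduction.** For irregularly spaced spatial data, the limit law of an estimator depends jointly on the density of the sites, on the amount of infill and on the correlation of the errors. Lahiri and Zhu [13] introduced the *grid-based block bootstrap* (GBBB), which adapts to all three. Their main result, Theorem 2 of [13], says that for almost every sequence of sites the GBBB approximates the distribution of a regression $M$-estimator, uniformly over convex sets.

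The proof in [13], the only one known to us, conditions on the data, so that the resampled blocks are independent. It applies a multivariate Berry–Esseen theorem and controls the error by a moment inequality for mixing fields from [7]. It must then show that the bootstrap covariance matrix is consistent. This involves replacing residuals by errors, a regrouping argument from [10] and a $U$-statistic argument from [11]. The estimator itself is treated separately, by the central limit theorem of [11] and a weak law from [12].

We condition the other way. A GBBB sample is the original sample with multiplicities attached to the sites, and the multiplicities are independent of the errors. Once they are fixed, the bootstrap score is a weighted sum of the error field, just as the original score is. A single limit theorem therefore shows that the estimator and *two* bootstrap replicates are asymptotically independent with the same normal law. A second moment calculation turns this into consistency of the bootstrap. The only limiting variance to be identified is a function of the sites and the block positions, which are independent variables. We prove the required central limit theorem in full. Beyond textbook facts, we quote only the covariance inequality for strong mixing, Burkholder's inequality and Ranga Rao's theorem on convex sets.

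The individual devices are known. The use of two replicates is due to Hoeffding [8], and Bücher and Kojadinovic [2] formulated it for general bootstrap schemes. Csörgő, Martsynyuk and Nasari [5] condition on bootstrap weights for independent data, and Chatterjee and Bose [4] treat resampled estimating equations as weighted ones. Our Lemma 1 is Bolthausen's [1] version of Stein's method, written as a differential equation in the manner of Tikhomirov [18]. The contribution here is to combine these devices so that the analysis of block sums disappears. Radulović [14] and Tewes, Politis and Nordman [17] give other economical proofs for block bootstraps of sample means, which pass through the block variance estimator. Different resampling methods for irregularly spaced data have been developed by Shao [16] and by Kurisu, Kato and Shao [9].

Sections 2 and 3 recall the design and the model. Section 4 describes the GBBB and states the theorem, together with a proposition on the scores. Their proofs are in Sections 5 and 6.

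**2. The spatial sampling design.**

2.1. *Sampling regions.* Let $R_0$ be a Borel set lying between an open connected set $U_0\subset(-1/2,1/2]^d$, with $0\in U_0$, and the closure of $U_0$. We assume that $\operatorname{vol}(\partial R_0)=0$. This follows from the boundary condition of [13], under which only $O(a^{1-d})$ cubes of the lattice $a\mathbb Z^d$ meet both $R_0$ and its complement as $a\downarrow0$. The sampling region is $R_n=\lambda_nR_0$, where
$$
n^{\varepsilon}/\lambda_n\to0\ \text{ for some }\varepsilon>0,\qquad n/\lambda_n^d\to c\in(0,\infty].\tag{2.1}
$$
The case $c=\infty$ corresponds to infill.

2.2. *Sampling sites.* Let $X_1,X_2,\ldots$ be i.i.d. vectors with a density $f$ on $R_0$, independent of the error field. The sites are $s_i=\lambda_nX_i$, $1\le i\le n$. We write $P_{\mathbf X}$ for the law of the sequence $(X_i)$ and $P_{\cdot|\mathbf X}$ for conditional probability given it.

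The index $n$ is often suppressed, and all bounds are meant for large $n$. The letter $C$ denotes nonrandom constants that do not depend on $n$. We use $|\cdot|$ for the maximum norm on $\mathbb R^d$ and for cardinality, $\|\cdot\|$ for the Euclidean and operator norms, and $\|\cdot\|_q$ for the $L^q$ norm.

**3. M-estimation in spatial regression models.** The observations follow the model
$$
Y(s)=w(s)^\top\beta+Z(s),
$$
where $w:\mathbb R^d\to\mathbb R^p$ is nonrandom and $Z$ is a measurable, strictly stationary random field. Given a score function $\psi$ with $E\psi(Z(0))=0$, the estimator $\hat\beta_n$ is a solution $t$ of
$$
\sum_{i=1}^n w(s_i)\,\psi\big(Y(s_i)-w(s_i)^\top t\big)=0.\tag{3.1}
$$

Let $\alpha(r;u)$ be the supremum of $|P(A_1\cap A_2)-P(A_1)P(A_2)|$ over events $A_1,A_2$ determined by $Z$ on two sets at $\ell^1$-distance at least $r$, each a finite disjoint union of cubes of total volume at most $u$. Put $\sigma(h)=E\psi(Z(0))\psi(Z(h))$. For nonsingular matrices $\Lambda_n$, put
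$$
v(s)=\Lambda_n^{-1}w(s)\,\mathbb 1(s\in R_n).
$$

CONDITIONS.

(C.1) For a positive definite matrix $H$ and every $h\in\mathbb R^d$,
$$
\int v(\lambda x)v(\lambda x)^\top f(x)\,dx\to H,\qquad \int v(\lambda x+h)v(\lambda x)^\top f^2(x)\,dx\to Q(h).
$$

(C.2) $\psi$ is differentiable, and $|\psi'(x)-\psi'(y)|\le C|x-y|^\gamma$ for some $\gamma\in(0,1]$.

(C.3) (i) $E|\psi(Z(0))|^6<\infty$ and $E|\psi'(Z(0))|^3<\infty$.

(ii) $\alpha(r;u)\le Cr^{-\tau_1}u^{\tau_2}$ for $r,u\ge1$, where $\tau_1\ge5d$ and $0\le\tau_2\le(\tau_1-d)/(4d)$.

(iii) $\Sigma_\infty=\int\sigma(h)Q(h)\,dh$ is positive definite, and $\chi_0=E\psi'(Z(0))\ne0$.

(C.4) $\sup_s\|v(s)\|=O(1)$.

(C.5) $f$ is positive and continuous on $\bar R_0$.

The hypotheses of Theorem 2 of [13] imply these conditions. That theorem asks for moments of order $6+\delta$ of both $\psi(Z(0))$ and $\psi'(Z(0))$, for $\tau_1>5(6+\delta)d/\delta$, and for $\tau_2<(\tau_1-d)/(4d)$, with $\tau_2=0$ when $d=1$. Our (C.4) is its assumption $m_{0n}=O(1)$.

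With $1/\infty=0$, define the positive definite matrices
$$
\Sigma_c=c^{-1}\sigma(0)H+\Sigma_\infty,\qquad \Xi_c=\chi_0^{-2}H^{-1}\Sigma_cH^{-1}.
$$

REMARK 3.1. In [13] the limit $Q$ is written without the indicator of $R_n$, so it formally involves values of $w$ just outside the sampling region. These values play no role in the data, and the proof in [13] discards them when it identifies the limit in its (10.22). Our notation makes that reading explicit. If $\Lambda_n^{-1}w$ stays bounded within any fixed distance of $R_n$, the two formulas give the same $Q$.

**4. The GBBB method and its consistency.**

4.1. *The GBBB method.* Let $\mathcal U=[0,1)^d$, and let the block size $b=b_n$ satisfy
$$
b^{-1}+\lambda^{\delta-1}b\to0\qquad\text{for some }\delta\in(0,1).\tag{4.1}
$$
For $k\in\mathbb Z^d$ put $R_n(k)=R_n\cap b(k+\mathcal U)$, and define
$$
\mathcal K=\{k:R_n(k)\neq\varnothing\},\quad \mathcal K_1=\{k:b(k+\mathcal U)\subset R_n\},\quad \mathcal I=\{j\in\mathbb Z^d:j+b\,\mathcal U\subset R_n\}.
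$$
These sets are nonrandom. Draw $I_k$, $k\in\mathcal K$, independently and uniformly from $\mathcal I$, independently of the sites and of $Z$. The $k$th resampled block is
$$
B^*(k)=R_n(k)-bk+I_k\subset I_k+b\,\mathcal U,
$$
with equality when $k\in\mathcal K_1$. Let $P_*$ and $E_*$ refer to the draws, given the sites and $Z$.

A site $s_i$ in a resampled block carries its own regressor and its own residual $\hat Z(s_i)=Y(s_i)-w(s_i)^\top\hat\beta_n$. Its bootstrap response is therefore $w(s_i)^\top\hat\beta_n+\hat Z(s_i)=Y(s_i)$, and the score of the $k$th block is
$$
S^*(k;t)=\sum_{i=1}^n w(s_i)\,\psi\big(Y(s_i)-w(s_i)^\top t\big)\,\mathbb 1(s_i\in B^*(k)).
$$
The bootstrap estimator $\beta_n^*$ solves $\sum_k[S^*(k;t)-E_*S^*(k;\hat\beta_n)]=0$ (cf. (5.11) and (10.1) of [13]). In terms of the multiplicities
$$
W(s)=\sum_{k\in\mathcal K}\mathbb 1(s\in B^*(k)),\qquad \pi(s)=EW(s),
$$
this equation reads
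$$
\sum_{i=1}^n W(s_i)w(s_i)\psi\big(Y(s_i)-w(s_i)^\top t\big)=\sum_{i=1}^n \pi(s_i)w(s_i)\psi\big(Y(s_i)-w(s_i)^\top\hat\beta_n\big).\tag{4.2}
$$
The normalized estimator and its bootstrap version are
$$
T_n=\lambda^{d/2}\Lambda_n^\top(\hat\beta_n-\beta),\qquad T_n^*=\lambda^{d/2}\Lambda_n^\top(\beta_n^*-\hat\beta_n).
$$

4.2. *Validity of the GBBB.* Let $\mathcal C$ be the class of measurable convex subsets of $\mathbb R^p$.

THEOREM 1. *Assume* (2.1), (4.1) *and* (C.1)–(C.5). *There is a constant $\rho>0$ such that the following statements hold a.s.* $(P_{\mathbf X})$, *for finite and for infinite $c$.*

(a) *With $P_{\cdot|\mathbf X}$-probability tending to one,* (3.1) *has exactly one solution $\hat\beta_n$ in $\{t:\|\Lambda_n^\top(t-\beta)\|\le\rho\}$, and* (4.2) *has exactly one solution $\beta_n^*$ in the same set.*

(b) *For these solutions, defined in any measurable way on the exceptional event, $T_n$ converges in law to $N(0,\Xi_c)$ under $P_{\cdot|\mathbf X}$, and*
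$$
\sup_{A\in\mathcal C}\big|P_*(T_n^*\in A)-P_{\cdot|\mathbf X}(T_n\in A)\big|\to0\qquad\text{in }P_{\cdot|\mathbf X}\text{-probability}.\tag{4.3}
$$

REMARK 4.1. If the solutions are unique, they are the ones in (a). Otherwise [13] works with solutions for which $\Lambda_n^\top(t-\beta)\to0$ in probability (see its (8.16) and (10.3)). These coincide with the solutions in (a) with probability tending to one, so (4.3) holds for them too, by Markov's inequality. Thus Theorem 1 contains Theorem 2 of [13].

For the proof, take two independent sets of draws for each $n$, with multiplicities $W_1$ and $W_2$. By a *configuration* we mean a realization of the sequence $(X_i)$ and of all these draws. Put $\zeta_0=1$, $\zeta_1=W_1-\pi$, $\zeta_2=W_2-\pi$ and
$$
L_l=\frac{\lambda^{d/2}}{n}\sum_{i=1}^n\zeta_l(s_i)\,v(s_i)\,\psi(Z(s_i)),\qquad l=0,1,2.
$$

PROPOSITION 1. *Under the assumptions of Theorem* 1, *for almost every fixed configuration, $(L_0,L_1,L_2)$ converges in law to a triple of independent $N(0,\Sigma_c)$ vectors.*

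**5. Proof of Proposition 1.** We first record two standard inequalities.

Call $j+\mathcal U$, $j\in\mathbb Z^d$, the $j$th *cell*. Suppose that $\eta_1$ and $\eta_2$ are determined by $Z$ on two sets of at most $N$ cells each, whose index sets are at distance at least $r$. The covariance inequality for strong mixing ([6]; [7], Section 1.2.2) and (C.3)(ii) give
$$
|\operatorname{Cov}(\eta_1,\eta_2)|\le C\big[(1+r)^{-\tau_1}N^{\tau_2}\big]^{1-1/q_1-1/q_2}\|\eta_1\|_{q_1}\|\eta_2\|_{q_2}\tag{5.1}
$$
for $q_1,q_2\in(1,\infty]$ with $1/q_1+1/q_2<1$. In particular, with $\kappa(r)=(1+r)^{-5d/3}$,
$$
|\operatorname{Cov}(\eta_1,\eta_2)|\le C\kappa(r)\|\eta_1\|_3\|\eta_2\|_3\qquad\text{if }N\le2.\tag{5.2}
$$
Hence $|\sigma(h)|\le C\kappa(|h|)$. Note that $\kappa(|h|)$ is summable over $\mathbb Z^d$ and integrable over $\mathbb R^d$.

Next, let $F$ be a function of independent variables $\xi_1,\ldots,\xi_N$, and let $F^{(r)}$ be its value when $\xi_r$ is replaced by an independent copy. For $q\ge2$ we have the Efron–Stein type bound
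$$
\|F-EF\|_q^2\le C(q)\sum_r\|F-F^{(r)}\|_q^2.\tag{5.3}
$$
Indeed, $F-EF$ is the sum of the martingale differences $d_r=E(F-F^{(r)}\mid\xi_1,\ldots,\xi_r)$. Burkholder's inequality [3] states that $\|\sum d_r\|_q^2\le C(q)\|\sum d_r^2\|_{q/2}$, and (5.3) follows by the inequalities of Minkowski and Jensen.

The first lemma concerns only the field $Z$, and the other two concern only the configuration. Write $\iota=\sqrt{-1}$.

LEMMA 1. *Let $J\subset\mathbb Z^d$ with $|J|\le C\lambda^d$. For $j\in J$, let $y_j$ be a centered variable determined by $Z$ on the $j$th cell, with $\|y_j\|_6\le\nu\lambda^{-d/2}$, where $\nu\ge1$. Put $S=\sum_jy_j$ and $V=ES^2$. Then*
$$
|Ee^{\iota S}-e^{-V/2}|\le C\nu^3\lambda^{-d/18}.
$$

PROOF. Let $m=\lambda^{1/3}$, $S_j=\sum_{k:|k-j|\le m}y_k$, $U=\sum_jy_jS_j$ and $\varphi(t)=Ee^{\iota tS}$, $0\le t\le1$. Since $|1-e^{-\iota x}-\iota x|\le\min(2|x|,x^2/2)\le2|x|^{5/3}$, we have
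$$
\big|e^{\iota tS}-e^{\iota t(S-S_j)}-\iota tS_je^{\iota tS}\big|\le2|S_j|^{5/3}.
$$
Inserting this in $\varphi'(t)=\iota\sum_jEy_je^{\iota tS}$ gives
$$
|\varphi'(t)+tV\varphi(t)|\le\sum_j\big|Ey_je^{\iota t(S-S_j)}\big|+2\sum_jE|y_j||S_j|^{5/3}+E|U-V|.\tag{5.4}
$$

For the first term, (C.3)(ii) gives $m^{-\tau_1}\lambda^{d\tau_2}\le\lambda^{-\tau_1/12-d/4}\le\lambda^{-2d/3}$. Apply (5.1) with $(q_1,q_2)=(6,\infty)$ to the real and imaginary parts. The first term is then at most
$$
C\lambda^d\cdot\nu\lambda^{-d/2}\cdot(\lambda^{-2d/3})^{5/6}=C\nu\lambda^{-d/18}.
$$

For the second term, (5.2) gives $ES_j^2\le C\nu^2\lambda^{-d}m^d=C\nu^2\lambda^{-2d/3}$. By Hölder's inequality, $E|y_j||S_j|^{5/3}\le\|y_j\|_6(ES_j^2)^{5/6}$. So the second term is at most $C\nu^{8/3}\lambda^{-d/18}$.

For the third term, (5.2) gives
$$
|EU-V|\le C\nu^2\sum_{h\in\mathbb Z^d,\,|h|>m}\kappa(|h|)\le C\nu^2\lambda^{-2d/9}.
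$$
It also bounds $|\operatorname{Cov}(y_jy_k,y_{j'}y_{k'})|$ by
$$
C\nu^4\lambda^{-2d}\big[\kappa(|j-j'|)+\kappa(|j-k'|)+\kappa(|k-j'|)+\kappa(|k-k'|)\big].
$$
Summed over all indices with $|j-k|\le m$ and $|j'-k'|\le m$, each term in the bracket contributes at most $C\lambda^dm^{2d}$. Therefore $\operatorname{Var}U\le C\nu^4\lambda^{-d/3}$ and $E|U-V|\le C\nu^2\lambda^{-d/6}$.

Thus (5.4) is at most $C\nu^3\lambda^{-d/18}$, and the lemma follows from the identity
$$
\varphi(1)-e^{-V/2}=\int_0^1e^{-(1-t^2)V/2}\,[\varphi'(t)+tV\varphi(t)]\,dt.\qquad\square
$$

Let $\Gamma(s,u)=\operatorname{Cov}(W(s),W(u))$. Let $N_j$ be the number of sites in the $j$th cell, and put
$$
D=\max\Big\{1,\ \max_j\lambda^dN_j/n,\ \max_{i\le n,\ l=1,2}W_l(s_i)\Big\}.
$$
Summing cell by cell, we see that a cube of side $b$ contains at most $CDn(b/\lambda)^d$ sites, and that
$$
\sum_{i=1}^n\kappa(|s-s_i|)\le CDn\lambda^{-d}\qquad\text{for all }s.\tag{5.5}
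$$

LEMMA 2. (a) *The functions $\pi$ and $\Gamma$ are uniformly bounded. For $x$ in the interior of $R_0$ and $h\in\mathbb R^d$, we have $\pi(\lambda x)\to1$ and $\Gamma(\lambda x+h,\lambda x)\to1$.*

(b) *$\|D\|_q=O(\log n)$ for each $q<\infty$, and $D=O(\log n)$ almost surely.*

PROOF. (a) Each of $|\mathcal I|$, $b^d|\mathcal K|$ and $b^d|\mathcal K_1|$ is the volume of a union of cubes that differs from $R_n$ only within distance $b$ of $\partial R_n$. Since $\partial R_0$ is a compact null set and $b/\lambda\to0$, all three are asymptotic to $\lambda^d\operatorname{vol}(R_0)$. Consequently, uniformly in $k$ and $s$,
$$
p_k(s)\equiv P(s\in B^*(k))\le(b+1)^d/|\mathcal I|\to0,\qquad \pi(s)=\sum_kp_k(s)\le1+o(1).
$$
As $\operatorname{Var}W(s)\le\pi(s)$, the function $\Gamma$ is bounded as well.

Now let $s=\lambda x$. At least $(b-|h|-1)^d$ of the cubes $j+b\,\mathcal U$ contain both $s$ and $s+h$, and for large $n$ all of these lie in $R_n$. Hence
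$$
1+o(1)\ge\pi(s)\ge\sum_kP\big(s,s+h\in B^*(k)\big)\ge|\mathcal K_1|\,(b-|h|-1)^d/|\mathcal I|\to1.
$$
Finally, $\Gamma(s+h,s)$ differs from the sum in this display by $\sum_kp_k(s)p_k(s+h)=o(1)$.

(b) On a fixed interval $[0,C]$ we have $e^y\le1+C'y$. So a sum $\eta$ of independent variables with values in $[0,C]$ satisfies $Ee^\eta\le e^{C'E\eta}$. By (2.1) and (C.5), $\lambda^dN_j/n$ is such a sum with bounded mean. By (a), so is $W_l(s_i)$, given $s_i$. Only $O(n)$ cells meet $R_n$, and therefore $Ee^D\le Cn$. Thus $P(D>\log n+y)\le Ce^{-y}$. This gives the moment bound and, with $y=2\log n$ and the Borel–Cantelli lemma, the almost sure bound. $\square$

LEMMA 3. *For $t_0,t_1,t_2\in\mathbb R^p$, put $a(s)=\sum_{l=0}^2\zeta_l(s)\,t_l^\top v(s)$. For almost every configuration,*
$$
V_n\equiv\frac{\lambda^d}{n^2}\sum_{i,j=1}^na(s_i)a(s_j)\sigma(s_i-s_j)\to\sum_{l=0}^2t_l^\top\Sigma_ct_l\qquad\text{for all }t_0,t_1,t_2,\tag{5.6}
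$$
$$
H_n(\omega)\equiv\frac1n\sum_{i=1}^n\omega(s_i)v(s_i)v(s_i)^\top\to H\qquad\text{for }\omega\in\{1,\pi,W_1,W_2\}.\tag{5.7}
$$

PROOF. A quadratic form is determined by finitely many of its values, so we may fix $t_0,t_1,t_2$.

We begin with the means. Since $\zeta_1$ and $\zeta_2$ are independent and centered,
$$
g(s,u)\equiv Ea(s)a(u)=t_0^\top v(s)v(u)^\top t_0+\Gamma(s,u)\sum_{l=1}^2t_l^\top v(s)v(u)^\top t_l,
$$
and this function is uniformly bounded. Separating the terms $i=j$ and changing variables in the others, we obtain
$$
EV_n=\frac{\lambda^d}{n}\sigma(0)\int g(\lambda x,\lambda x)f(x)\,dx+\frac{n-1}{n}\int\sigma(h)\int g(\lambda x+h,\lambda x)f(x+h/\lambda)f(x)\,dx\,dh.
$$
Fix $h$. By Lemma 2(a), (C.5) and bounded convergence, replacing $\Gamma$ by $1$ and $f(x+h/\lambda)$ by $f(x)$ changes the two $x$-integrals by $o(1)$. By (C.1), they converge to $\sum_lt_l^\top Ht_l$ and $\sum_lt_l^\top Q(h)t_l$. Since $\sigma$ is integrable, dominated convergence gives $EV_n\to\sum_lt_l^\top\Sigma_ct_l$. In the same way, $E\omega(\lambda x)\to1$ gives $EH_n(\omega)\to H$.

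We turn to the fluctuations. Let $F$ be $V_n$ or an entry of $H_n(\omega)$. Then $F$ is the sum of a symmetric $n\times n$ array indexed by the sites, which is diagonal in the second case. By (5.5) and $|a(s_i)|\le CD$, each row has absolute sum at most $CD^3/n$.

Regard $F$ as a function of $X_1,\ldots,X_n$ and of the $2|\mathcal K|$ draws, and replace one of these variables by an independent copy. Let $\bar D$ be the larger of the old and new values of $D$. There are two cases.

(i) Replacing $X_i$ affects only row and column $i$. It changes $F$ by at most $C\bar D^3/n$.

(ii) Replacing a draw affects only the rows and columns of the sites in two cubes of side $b$. It changes $F$ by at most $C\bar D^4(b/\lambda)^d$.

By (5.3), Lemma 2(b) and $|\mathcal K|\le C(\lambda/b)^d$,
$$
\|F-EF\|_q^2\le C(q)(\log n)^8\big[n^{-1}+(b/\lambda)^d\big].
$$
By (2.1) and (4.1), the right side is $O(n^{-\varepsilon'})$ for some $\varepsilon'>0$ that does not depend on $q$. For large $q$ we get $\sum_nE|F-EF|^q<\infty$, so $F-EF\to0$ almost surely. $\square$

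PROOF OF PROPOSITION 1. Fix a configuration for which $D=O(\log n)$ and (5.6) holds. Then $\sum_lt_l^\top L_l$ has variance $V_n$. It is the sum, over the cells meeting $R_n$, of the centered variables
$$
y_j=\frac{\lambda^{d/2}}n\sum_{i:\,s_i\in j+\mathcal U}a(s_i)\psi(Z(s_i)),
$$
and $\|y_j\|_6\le CD^2\lambda^{-d/2}$. By Lemma 1 and (2.1),
$$
\Big|E\exp\Big(\iota\sum_lt_l^\top L_l\Big)-e^{-V_n/2}\Big|\le CD^6\lambda^{-d/18}\to0.
$$
By (5.6), the characteristic function of $(L_0,L_1,L_2)$ converges to $\prod_l\exp(-t_l^\top\Sigma_ct_l/2)$. $\square$

**6. Proof of Theorem 1.** Fix a configuration for which $D=O(\log n)$, (5.7) holds and the conclusion of Proposition 1 holds. In Steps 1 and 2, only $Z$ is random. Put $G=\chi_0H$ and $\theta=\Lambda_n^\top(t-\beta)$. For $\omega\in\{1,\pi,W_1,W_2\}$, define
$$
M(\omega;\theta)=\frac1n\sum_{i=1}^n\omega(s_i)v(s_i)\,\psi\big(Z(s_i)-v(s_i)^\top\theta\big).
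$$
Equation (3.1) and the two copies of (4.2) become
$$
M(1;\hat\theta)=0,\qquad M(W_l;\theta_l^*)=M(\pi;\hat\theta),\quad l=1,2.
$$

*Step 1: Linearization.* The Jacobian of $M(\omega;\cdot)$ at $0$ is $-G_n(\omega)$, where
$$
G_n(\omega)=\frac1n\sum_{i=1}^n\omega(s_i)v(s_i)v(s_i)^\top\psi'(Z(s_i)).
$$
This matrix has mean $\chi_0H_n(\omega)\to G$. By (5.2) and (5.5), its entries have variance at most $CD^3\lambda^{-d}\to0$. Hence $\Delta\equiv\max_\omega\|G_n(\omega)-G\|=o_p(1)$.

Since $\omega\ge0$, (C.2) and (C.4) show that the Jacobians at $\theta$ and at $0$ differ by at most $C\|\theta\|^\gamma\operatorname{tr}H_n(\omega)$. By (5.7), for large $n$ and all $\theta$,
$$
\|\partial_\theta M(\omega;\theta)+G\|\le\Delta+C_0\|\theta\|^\gamma,\tag{6.1}
$$
where $C_0$ does not depend on the configuration. In particular, for any random $\theta_n=O_p(\lambda^{-d/2})$,
$$
M(\omega;\theta_n)=M(\omega;0)-G\theta_n+o_p(\lambda^{-d/2}).\tag{6.2}
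$$

*Step 2: The solutions.* Choose $\rho>0$ with $\|G^{-1}\|C_0\rho^\gamma\le1/4$. Consider an equation $M(\omega;\theta)=z_n$, where $z_n$ is a random vector such that
$$
u_n\equiv G^{-1}[M(\omega;0)-z_n]=O_p(\lambda^{-d/2}).
$$
With probability tending to one, $\|G^{-1}\|\Delta\le1/4$ and $\|u_n\|\le\rho/2$. On this event, (6.1) shows that $\theta\mapsto\theta+G^{-1}[M(\omega;\theta)-z_n]$ has Lipschitz constant at most $1/2$ on the ball $\|\theta\|\le\rho$. The map sends $0$ to $u_n$, and so it sends the ball into itself. By the contraction principle, the equation has exactly one solution in the ball, and its norm is at most $2\|u_n\|$. The solution is measurable, being the limit of the iterates. By (6.2), it equals $u_n+o_p(\lambda^{-d/2})$.

First take $\omega=1$ and $z_n=0$, so that $u_n=\lambda^{-d/2}G^{-1}L_0$. This yields $\hat\theta$, and
$$
T_n=\lambda^{d/2}\hat\theta=G^{-1}L_0+o_p(1).
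$$
Next take $\omega=W_l$ and $z_n=M(\pi;\hat\theta)$. We have $M(W_l;0)-M(\pi;0)=\lambda^{-d/2}L_l$, so (6.2) applied to $M(\pi;\hat\theta)$ gives
$$
u_n=\lambda^{-d/2}G^{-1}L_l+\hat\theta+o_p(\lambda^{-d/2})=O_p(\lambda^{-d/2}).
$$
This yields $\theta_l^*$, and
$$
T_{n,l}^*\equiv\lambda^{d/2}(\theta_l^*-\hat\theta)=G^{-1}L_l+o_p(1),\qquad l=1,2.
$$
Writing $\Phi=N(0,\Xi_c)$, we conclude from Proposition 1 that
$$
(T_n,T_{n,1}^*,T_{n,2}^*)\xrightarrow{d}\Phi\otimes\Phi\otimes\Phi.\tag{6.3}
$$

*Step 3: From two replicates to the bootstrap law.* By Fubini's theorem, for almost every sequence $(X_i)$ the conclusions of Step 2 hold for almost all draws. Fix such a sequence and integrate over the draws. By bounded convergence, part (a) holds, and (6.3) holds under $P_{\cdot|\mathbf X}$.

Let $\mu_n^*=P_*(T_n^*\in\cdot\,)$. Given the sites and $Z$, the vectors $T_{n,1}^*$ and $T_{n,2}^*$ are independent with law $\mu_n^*$. For every orthant $A=\prod_{j\le p}(-\infty,x_j]$, (6.3) therefore gives
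$$
E_{\cdot|\mathbf X}[\mu_n^*(A)-\Phi(A)]^2=P_{\cdot|\mathbf X}(T_{n,1}^*\in A,\,T_{n,2}^*\in A)-2\Phi(A)P_{\cdot|\mathbf X}(T_{n,1}^*\in A)+\Phi(A)^2\to0.
$$
List the orthants with rational corners as $A_1,A_2,\ldots$, and put $\varrho(\mu)=\sum_r2^{-r}|\mu(A_r)-\Phi(A_r)|$. It follows that $\varrho(\mu_n^*)\to0$ in $P_{\cdot|\mathbf X}$-probability.

Ranga Rao's theorem ([15], Theorem 4.2) states that weak convergence to a law on $\mathbb R^p$ with a density is uniform over $\mathcal C$. The law $\Phi$ has a density, and $\varrho(\mu_n)\to0$ implies that $\mu_n$ converges weakly to $\Phi$. So for each $\epsilon>0$ there is an $\epsilon'>0$ such that $\varrho(\mu)<\epsilon'$ implies $\sup_{A\in\mathcal C}|\mu(A)-\Phi(A)|<\epsilon$. Hence
$$
\sup_{A\in\mathcal C}|\mu_n^*(A)-\Phi(A)|\to0\qquad\text{in }P_{\cdot|\mathbf X}\text{-probability}.
$$
The same theorem and (6.3) give $\sup_{A\in\mathcal C}|P_{\cdot|\mathbf X}(T_n\in A)-\Phi(A)|\to0$. The triangle inequality now proves (4.3). $\square$
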